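\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Prediction of fractional processes by monotonicity]
{Finite past prediction of fractional processes by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the prediction formulas of Inoue and Anh for
Gaussian processes with stationary increments and long-range dependence. The
remainder in the alternating projection scheme is controlled by one
inequality, which comes from the monotonicity of the MA$(\infty)$
coefficient. No asymptotic or spectral analysis is needed, and the formulas
are obtained without the assumption of regular variation.
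\end{abstract}

\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 \textit{Mathematics Subject Classification} Primary 60G25;
Secondary 60G15, 60G22.}

\section{Introduction}
\label{sec:1}

Let $(W(t):t\in\mathbf{R})$ be a standard Brownian motion, and consider the
Gaussian process with stationary increments
\begin{equation}
X(t)=\int_{-\infty}^{\infty}\{g(t-s)-g(-s)\}dW(s),\qquad
g(t)=\int_0^t c(s)ds,\qquad t\in\mathbf{R},
\label{eq:1.1}
\end{equation}
whose \textit{MA$(\infty)$ coefficient} $c$ vanishes on $(-\infty,0]$. Inoue
and Anh \cite{IA2} studied the case in which
\begin{align}
&c(t)=\int_0^{\infty}e^{-ts}\nu(ds)\quad(t>0),\qquad
\int_0^{\infty}\frac{\nu(ds)}{1+s}<\infty,\qquad c(0+)=\infty,
\label{eq:1.2}\\
&g(t)\sim t^{H-(1/2)}\ell(t)/\Gamma(\tfrac12+H),\qquad t\to\infty.
\label{eq:1.3}
\end{align}
Here $\nu$ is a Borel measure on $(0,\infty)$, $\ell$ is slowly varying at
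infinity, and $1/2<H<1$. The model case is fractional Brownian motion (fBm)
with Hurst parameter $H$.

Throughout, we fix real numbers with $-t_0\le0\le t_1<T$ and $-t_0<t_1$, and put
\[
J:=[-t_0,t_1],\qquad t_2:=t_0+t_1,\qquad t_3:=T-t_1.
\]
For a closed interval $I$ containing $0$, let $M_I$ be the closed linear span
of $\{X(t):t\in I\}$ in the real space $L^2(\Omega)$, whose inner product and
norm are denoted by $(\cdot,\cdot)$ and $\Vert\cdot\Vert$. Let $P_I$ be the
orthogonal projection onto $M_I$, and $P_I^{\bot}:=1-P_I$. The main results
of \cite{IA2} are the prediction formulas
\begin{align}
&P_{(-\infty,t_1]}X(T)=X(t_1)+\int_{-\infty}^{t_1}
\left\{\int_0^{t_3}b(t_1-s,\tau)d\tau\right\}dX(s),
\label{eq:1.4}\\
&P_JX(T)=X(t_1)+\int_{-t_0}^{t_1}
\left\{\int_0^{t_3}h(t_0+s,u)du\right\}dX(s),
\label{eq:1.5}\\
&\Vert P_J^{\bot}X(T)\Vert^2=\int_0^{t_3}g(s)^2ds
+\sum_{n=1}^{\infty}\int_0^{\infty}D_n(s)^2ds,
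\label{eq:1.6}
\end{align}
together with their versions for integrals $\int_{t_1}^{\infty}f(s)dX(s)$. The
functions $b$, $h$ and $D_n$ are built explicitly from $c$ and an AR$(\infty)$
coefficient; see (\ref{eq:3.1}), (\ref{eq:4.8}) and (\ref{eq:4.9}). Our purpose
is to give a short proof of all these formulas (Theorems \ref{thm:3.4},
\ref{thm:4.3} and \ref{thm:4.4} below). It does not use (\ref{eq:1.3}) beyond
its consequence $\int_1^{\infty}c(t)^2dt<\infty$.

For fBm with $H>1/2$, the predictors were found by Gripenberg and Norros
\cite{GN}. The series for $h$ arises from projecting alternately onto
$M_{(-\infty,t_1]}$ and $M_{[-t_0,\infty)}$. This method goes back to Inoue
\cite{I}. It was developed in \cite{IK,IKP} for discrete time and in
\cite{AIK,IA1,IA2} for continuous time. Each projection leaves a remainder
supported outside $J$, and the difficulty is to show that the remainders
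disappear in the limit. In \cite{IA2}, which contains the only earlier proof
of (\ref{eq:1.5}) and (\ref{eq:1.6}) for this class that we know of, this is
done by combining von Neumann's alternating projection theorem with the
$L^2$-boundedness of an integral operator. The boundedness rests on
Schur-type estimates for regularly varying kernels and on a Tauberian theorem.
The projections themselves are computed there with the help of random
distributions, outer functions and a second, backward, Brownian motion.

None of these tools is used below. We keep the alternating scheme, but treat
the remainder differently. By positivity, the pieces that fall inside $J$ form
a convergent series, so they tend to zero. Since $c$ is nonincreasing, the
moving-average kernel of the remainder to the left of $J$ is bounded by that of
the piece which has just fallen inside $J$. This is inequality (\ref{eq:4.6}),
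and it is the new point of the proof. The only outside result needed, apart
from basic integration and Hilbert space theory, is a standard fact on
Stieltjes functions. It serves only to define the AR$(\infty)$ coefficient
that appears in the formulas.

Several ingredients are borrowed. The identity (\ref{eq:3.2}), its use in
Theorem \ref{thm:3.4}, and the decomposition in Proposition \ref{prop:4.1} are
from \cite{IA1,IA2}; we prove them here in full. The identity (\ref{eq:4.10})
is the device in von Neumann's proof of his theorem \cite{vN}. The positivity
argument is in the spirit of balayage in potential theory (see \cite{L}). The
kernel $b(\cdot,s)$ may also be read as the overshoot density of a subordinator
(see \cite[Chapter III]{B}), and successive jumps across an interval are a
familiar tool for random walks and L\'evy processes (see \cite{R,DWW}).

In \S\ref{sec:2} we state the two conditions under which we work and check
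that they cover the processes of \cite{IA2}. The infinite past is treated in
\S\ref{sec:3}, and the finite past in \S\ref{sec:4}.

\section{Basic assumptions and examples}
\label{sec:2}

For functions on $(0,\infty)$, we write
$(\varphi*\psi)(t):=\int_0^t\varphi(u)\psi(t-u)du$. We consider the following
conditions.
\begin{itemize}
\item[(A1)] The function $c$ is nonnegative and nonincreasing on $(0,\infty)$,
with $\int_0^1c(t)dt<\infty$ and $\int_1^{\infty}c(t)^2dt<\infty$.
\item[(A2)] There is a nonnegative, nonincreasing $C^1$ function $\alpha$ on
$(0,\infty)$ such that $(c*\alpha)(t)=1$ for all $t>0$.
\end{itemize}
The \textit{AR$(\infty)$ coefficient} is $a:=-\alpha'\ge0$.

Let $u<v$. Under (A1), the function $s\mapsto g(v-s)-g(u-s)$ is bounded by
$g(v-u)$, vanishes for $s>v$, and is at most $(v-u)c(u-s)$ for $s<u$. It is
therefore square integrable, and (\ref{eq:1.1}) makes sense.

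\begin{prop}
\label{prop:2.1}
Assume $(\ref{eq:1.2})$. Then {\rm(A2)} holds. If, in addition, either
$(\ref{eq:1.3})$ or $\int_1^{\infty}c(t)^2dt<\infty$ is satisfied, then
{\rm(A1)} holds.
\end{prop}

\begin{proof}
A Stieltjes function is a function of $y>0$ of the form
\begin{equation}
\kappa_0+\frac{\kappa_1}{y}+\int_{(0,\infty)}\frac{\mu(ds)}{y+s},
\label{eq:2.1}
\end{equation}
where $\kappa_0,\kappa_1\ge0$ and $\mu$ is a measure with
$\int(1+s)^{-1}\mu(ds)<\infty$. If $F\not\equiv0$ is a Stieltjes function,
then so is $1/\{yF(y)\}$; see \cite[Theorems 6.2 and 7.3]{SSV}. We apply this to
\[
F(y):=\int_0^{\infty}e^{-yt}c(t)dt=\int_0^{\infty}\frac{\nu(ds)}{y+s},
\]
and write $1/\{yF(y)\}$ in the form (\ref{eq:2.1}). Since
$yF(y)\to c(0+)=\infty$ as $y\to\infty$, we have $\kappa_0=0$. Hence
$1/\{yF(y)\}$ is the Laplace transform of
$\alpha(t):=\kappa_1+\int e^{-st}\mu(ds)$. The continuous function $c*\alpha$
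has Laplace transform $1/y$, so it equals $1$. This proves (A2).

Clearly $c$ is nonnegative and nonincreasing on $(0,\infty)$, and
$\int_0^1c(t)dt\le eF(1)<\infty$. Under (\ref{eq:1.3}), choose $H'\in(H,1)$.
Then $c(t)\le g(t)/t=O(t^{H'-(3/2)})$ as $t\to\infty$, whence
$\int_1^{\infty}c(t)^2dt<\infty$.
\end{proof}

The function $\alpha$ in \cite{IA2} is defined by the same relation between
Laplace transforms, so it coincides with ours.

\begin{exmp}
For fBm with $1/2<H<1$, we have $c(t)=t^{H-(3/2)}/\Gamma(H-\frac12)$ and
$\alpha(t)=t^{(1/2)-H}/\Gamma(\frac32-H)$ for $t>0$. Here (A2) is Euler's beta
integral.
\end{exmp}

\begin{exmp}
Let $1/2<\rho<1$ and $c(t)=\sum_{k\in\mathbf{Z}}2^{k\rho}\exp(-2^kt)$ for $t>0$.
Then (\ref{eq:1.2}) holds and $c(2t)=2^{-\rho}c(t)$, so (A1) and (A2) are
satisfied. However, (\ref{eq:1.3}) fails. Indeed,
$g(\lambda)/g(1)=g(2^n\lambda)/g(2^n)$ for all $n$, so (\ref{eq:1.3}) would
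force $g$ to be a multiple of a power, which is impossible because $\nu$ is
discrete. The short memory kernel $c(t)=e^{-t}t^{-\rho}$ also satisfies (A1)
and (A2) but not (\ref{eq:1.3}).
\end{exmp}

\section{Prediction from the infinite past}
\label{sec:3}

From now on, we assume only (\ref{eq:1.1}), (A1) and (A2).

\subsection{An identity for the MA and AR coefficients}

Define the nonnegative kernel
\begin{equation}
b(t,s):=\int_0^sc(u)a(t+s-u)du,\qquad t,s>0.
\label{eq:3.1}
\end{equation}

\begin{lem}
\label{lem:3.1}
For each $s>0$,
\begin{equation}
\int_0^tc(t-u)b(u,s)du=c(t+s)\qquad\text{for a.e. }t>0.
\label{eq:3.2}
\end{equation}
\end{lem}

\begin{proof}
Put $b_{(s)}:=b(\cdot,s)$ and $c_{(s)}:=c(s+\cdot)$. Using (A2) at $s$ and at
$t+s$, we get
\begin{align*}
(1*b_{(s)})(t)&=\int_0^sc(u)\{\alpha(s-u)-\alpha(t+s-u)\}du\\
&=\int_s^{t+s}c(u)\alpha(t+s-u)du=(\alpha*c_{(s)})(t).
\end{align*}
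Convolution with $c$ gives $1*(c*b_{(s)})=1*c_{(s)}$, and differentiation gives
(\ref{eq:3.2}).
\end{proof}

\subsection{Integrals with respect to $X$}

For a measurable function $f$ on $\mathbf{R}$, we put
\[
Cf(s):=\int_{-\infty}^{\infty}f(u)c(u-s)du.
\]
Let $\mathcal{H}_I$ be the space of real measurable $f$ that vanish outside $I$
and satisfy $C\vert f\vert\in L^2(\mathbf{R})$, and let
$\mathcal{H}:=\mathcal{H}_{\mathbf{R}}$. Functions that agree a.e.\ are
identified. A $[0,\infty]$-valued $f$ with $Cf\in L^2(\mathbf{R})$ is finite
a.e., since $c$ is bounded away from zero on some interval $(0,\delta)$. For
$f\in\mathcal{H}$, we define
\[
X[f]=\int f(s)dX(s):=\int_{-\infty}^{\infty}Cf(s)dW(s).
\]
Thus $\Vert X[f]\Vert=\Vert Cf\Vert_{L^2}$ and $X[1_{(u,v]}]=X(v)-X(u)$. By
monotone convergence,
\begin{equation}
0\le f_n\uparrow f,\quad\sup_n\Vert X[f_n]\Vert<\infty
\quad\Longrightarrow\quad f\in\mathcal{H},\quad
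\Vert X[f_n]-X[f]\Vert\to0.
\label{eq:3.3}
\end{equation}
In particular, $X[f]$ agrees with the integral of \cite{IA2}, which is defined
there through monotone limits of step functions.

\begin{lem}
\label{lem:3.2}
For a closed interval $I$ containing $0$, the space $M_I$ is the closure of
$\{X[f]:f\in\mathcal{H}_I\}$.
\end{lem}

\begin{proof}
Since $X(0)=0$, the closure contains $M_I$. For the converse, let
$Y=\int\psi\,dW$, with $\psi\in L^2(\mathbf{R})$, be orthogonal to $M_I$. By
Fubini's theorem,
\[
(X[f],Y)=\int f(u)\Psi(u)du\quad(f\in\mathcal{H}),\qquad
\Psi(u):=\int c(u-s)\psi(s)ds.
\]
Taking for $f$ the indicators of bounded subintervals of $I$, we find that
$\Psi=0$ a.e.\ on $I$. Hence $(X[f],Y)=0$ for every $f\in\mathcal{H}_I$, and so
$X[f]\in M_I$.
\end{proof}

We write $f^*(s):=f(t_1-t_0-s)$ for the reflection of $f$ about the midpoint
of $J$.

\begin{lem}
\label{lem:3.3}
If $f\in\mathcal{H}$, then $f^*\in\mathcal{H}$. The map
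$\theta:X[f]\mapsto X[f^*]$ extends to a unitary involution of
$M_{\mathbf{R}}$, which preserves $M_J$ and interchanges $M_{(-\infty,t_1]}$
and $M_{[-t_0,\infty)}$.
\end{lem}

\begin{proof}
Put $\gamma(t):=\int_0^{\infty}c(s)c(s+t)ds$. For $f\ge0$, and then for all
$f\in\mathcal{H}$, we have
\[
\Vert Cf\Vert_{L^2}^2=\iint f(u)f(v)\gamma(\vert u-v\vert)du\,dv.
\]
The right-hand side is invariant under reflection. Now apply Lemma
\ref{lem:3.2}.
\end{proof}

\subsection{The infinite past formula}

For $f\in\mathcal{H}_{[t_1,\infty)}$, we put
\[
Bf(s):=\int_0^{\infty}b(t_1-s,\tau)f(t_1+\tau)d\tau\quad(s<t_1),\qquad
Bf(s):=0\quad(s\ge t_1).
\]

\begin{thm}
\label{thm:3.4}
Let $f\in\mathcal{H}_{[t_1,\infty)}$. Then:
\begin{itemize}
\item[\textrm{(a)}] $Bf\in\mathcal{H}_{(-\infty,t_1]}$, and
$C(Bf)=1_{(-\infty,t_1)}Cf$ a.e.
\item[\textrm{(b)}] $P_{(-\infty,t_1]}X[f]=X[Bf]$.
\item[\textrm{(c)}] $\Vert P_{(-\infty,t_1]}^{\bot}X[f]\Vert^2
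=\int_0^{\infty}Cf(t_1+s)^2ds$.
\end{itemize}
In particular, the choice $f=1_{(t_1,T]}$ gives $(\ref{eq:1.4})$.
\end{thm}

\begin{proof}
For (a), linearity allows us to take $f\ge0$. Clearly $C(Bf)=0$ on
$[t_1,\infty)$. For a.e.\ $t>0$, Tonelli's theorem and Lemma \ref{lem:3.1} give
\begin{align*}
C(Bf)(t_1-t)
&=\int_0^{\infty}f(t_1+\tau)\left\{\int_0^tc(t-u)b(u,\tau)du\right\}d\tau\\
&=\int_0^{\infty}f(t_1+\tau)c(t+\tau)d\tau=Cf(t_1-t).
\end{align*}
This proves (a). It follows that $X[f]-X[Bf]=\int_{t_1}^{\infty}Cf(s)dW(s)$,
which is orthogonal to $X(t)$ for all $t\le t_1$ by (\ref{eq:1.1}). Since
$X[Bf]\in M_{(-\infty,t_1]}$ by Lemma \ref{lem:3.2}, we obtain (b) and (c).
\end{proof}

\section{Prediction from a finite past}
\label{sec:4}

\subsection{The alternating projections and their remainders}

Let $P_n$ be $P_{(-\infty,t_1]}$ for odd $n$, and $P_{[-t_0,\infty)}$ for even
$n$. By Lemma \ref{lem:3.3}, $P_{n+1}=\theta P_n\theta$ on $M_{\mathbf{R}}$.
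Following \cite{IA2}, we define, for $t,s>0$,
\begin{equation}
b_1(t,s):=b(t,s),\qquad
b_{n+1}(t,s):=\int_0^{\infty}b(t,u)b_n(t_2+u,s)du\quad(n\ge1).
\label{eq:4.1}
\end{equation}

Fix $f\in\mathcal{H}_{[t_1,\infty)}$, and put
\[
Z=Z_0:=X[f],\qquad Z_n:=P_nP_{n-1}\cdots P_1Z\quad(n\ge1).
\]
For $n\ge1$, let $\beta_n(t):=\int_0^{\infty}b_n(t,\tau)f(t_1+\tau)d\tau$ for
$t>0$, and $\beta_n(t):=0$ for $t\le0$. We set
\[
\phi_n(s):=
\begin{cases}
\beta_n(t_1-s), & n\text{ odd},\\
\beta_n(t_0+s), & n\text{ even},
\end{cases}
\qquad p_n:=1_J\phi_n,\qquad r_n:=\phi_n-p_n,
\]
and $r_0:=f$. The \textit{remainder} $r_n$ vanishes outside $(-\infty,-t_0]$
for odd $n$, and outside $[t_1,\infty)$ for even $n$. Finally, for $s>0$, we put
\begin{equation}
D_n(s,f):=
\begin{cases}
\int_0^{\infty}c(u)f(t_1+s+u)du, & n=0,\\[2pt]
\int_0^{\infty}c(u)\beta_n(t_2+s+u)du, & n\ge1.
\end{cases}
\label{eq:4.2}
\end{equation}

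\begin{prop}
\label{prop:4.1}
The integrals defining $\beta_n$ and $D_n(\cdot,f)$ converge absolutely a.e.,
and $p_n,r_n\in\mathcal{H}$. Moreover, for $n\ge0$,
\begin{equation}
Z_n=X[p_1+\dots+p_n+r_n],\qquad
\Vert Z_n-Z_{n+1}\Vert^2=\int_0^{\infty}D_n(s,f)^2ds.
\label{eq:4.3}
\end{equation}
\end{prop}

\begin{proof}
First let $f\ge0$. For $n\ge1$ and $u>0$, the value $\beta_n(t_2+u)$ equals
$r_n(t_1+u)$ if $n$ is even, and $r_n^*(t_1+u)$ if $n$ is odd. Hence, by
(\ref{eq:4.1}), (\ref{eq:4.2}) and Tonelli's theorem,
\begin{equation}
\begin{aligned}
\phi_{n+1}&=Br_n, & D_n(s,f)&=Cr_n(t_1+s), && n=0,2,4,\dots,\\
\phi_{n+1}^*&=B(r_n^*), & D_n(s,f)&=C(r_n^*)(t_1+s), && n=1,3,5,\dots.
\end{aligned}
\label{eq:4.4}
\end{equation}
By induction, Theorem \ref{thm:3.4}\,(a) and Lemma \ref{lem:3.3} show that
every $\phi_n$ belongs to $\mathcal{H}$, and then so do $p_n$ and $r_n$. By
linearity, the first assertions and (\ref{eq:4.4}) hold a.e.\ for $f$ of
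arbitrary sign.

Now apply Theorem \ref{thm:3.4}\,(b),\,(c) to $r_n$ if $n$ is even. If $n$ is
odd, apply them to $r_n^*$ and use $P_{n+1}=\theta P_1\theta$. In both cases,
\[
P_{n+1}X[r_n]=X[p_{n+1}+r_{n+1}],\qquad
\Vert X[r_n]-P_{n+1}X[r_n]\Vert^2=\int_0^{\infty}D_n(s,f)^2ds.
\]
Each $X[p_k]$ lies in $M_J$ and is therefore fixed by $P_{n+1}$. So
(\ref{eq:4.3}) follows by induction.
\end{proof}

The following lemma carries the whole passage to the limit.

\begin{lem}
\label{lem:4.2}
The series $p:=\sum_{n=1}^{\infty}p_n$ converges absolutely a.e., and
$p\in\mathcal{H}_J$. As $n\to\infty$ through odd integers, $Z_n\to X[p]$
weakly.
\end{lem}

\begin{proof}
By linearity, we may take $f\ge0$. Then all the functions $p_n$, $r_n$, $Cp_n$
and $Cr_n$ are nonnegative, so (\ref{eq:4.3}) gives
\begin{equation}
\Vert X[p_1+\dots+p_n]\Vert^2+\Vert X[r_n]\Vert^2
\le\Vert Z_n\Vert^2\le\Vert Z\Vert^2.
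\label{eq:4.5}
\end{equation}
By (\ref{eq:3.3}), we have $p\in\mathcal{H}_J$ and $X[p_1+\dots+p_n]\to X[p]$
in norm. In particular, $\Vert X[p_n]\Vert\to0$.

Let $n$ be odd. Since $r_{n-1}\ge0$ vanishes to the left of $t_1$ and $c$ is
nonincreasing on $(0,\infty)$, the function $Cr_{n-1}$ is nondecreasing on
$(-\infty,t_1)$. By (\ref{eq:4.4}) and Theorem \ref{thm:3.4}\,(a), it equals
$Cp_n+Cr_n$ a.e.\ on that half-line. Also, $Cr_n=0$ on $[-t_0,\infty)$.
Therefore, for a.e.\ $x<-t_0$ and a.e.\ $s\in J$,
\begin{equation}
0\le Cr_n(x)\le Cr_{n-1}(x)\le Cr_{n-1}(s)=Cp_n(s).
\label{eq:4.6}
\end{equation}
Squaring and integrating over $s\in J$, we obtain
\begin{equation}
t_2\Vert Cr_n\Vert_{L^{\infty}}^2\le\Vert X[p_n]\Vert^2\to0.
\label{eq:4.7}
\end{equation}
Thus $\int\psi(x)Cr_n(x)dx\to0$ along odd $n$ for every $\psi\in L^1\cap L^2$.
The same holds for every $\psi\in L^2$, because $(Cr_n)$ is bounded in $L^2$ by
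(\ref{eq:4.5}). Hence $X[r_n]\to0$ weakly along odd $n$, and the lemma follows
from (\ref{eq:4.3}).
\end{proof}

\subsection{The finite past formulas}

The predictor kernel and the error terms of \cite{IA2} are
\begin{align}
h(s,u)&:=\sum_{k=1}^{\infty}\{b_{2k-1}(t_2-s,u)+b_{2k}(s,u)\},
&&0<s<t_2,\ u>0,
\label{eq:4.8}\\
D_n(s)&:=\int_0^{\infty}c(u)\left\{\int_0^{t_3}b_n(t_2+s+u,\tau)d\tau\right\}du,
&&s>0,\ n\ge1.
\label{eq:4.9}
\end{align}
We now obtain \cite[Theorem 4.11]{IA2} under (A1) and (A2) alone.

\begin{thm}
\label{thm:4.3}
Let $f\in\mathcal{H}_{[t_1,\infty)}$. Then:
\begin{itemize}
\item[\textrm{(a)}] The function
$s\mapsto\int_0^{\infty}h(t_0+s,u)f(t_1+u)du$ on $J$, extended by zero,
belongs to $\mathcal{H}_J$.
\item[\textrm{(b)}] $P_J\int_{t_1}^{\infty}f(s)dX(s)
=\int_{-t_0}^{t_1}\left\{\int_0^{\infty}h(t_0+s,u)f(t_1+u)du\right\}dX(s)$.
\item[\textrm{(c)}] $\Vert P_J^{\bot}\int_{t_1}^{\infty}f(s)dX(s)\Vert^2
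=\sum_{n=0}^{\infty}\int_0^{\infty}D_n(s,f)^2ds$.
\end{itemize}
\end{thm}

\begin{proof}
By Tonelli's theorem, applied to the positive and negative parts of $f$, the
function in (a) is the function $p$ of Lemma \ref{lem:4.2}. This proves (a).

Let $Y\in M_J$. Every $P_k$ is self-adjoint and fixes $Y$, so $(Z_n,Y)=(Z,Y)$
for all $n$. By Lemma \ref{lem:4.2}, $(X[p],Y)=(Z,Y)$. Since $X[p]\in M_J$, we
conclude that $X[p]=P_JZ$, which is (b).

The product $(P_n\cdots P_1)^*(P_n\cdots P_1)=P_1\cdots P_n\cdots P_1$ has
$2n-1$ alternating factors, so it equals $P_{2n-1}\cdots P_1$. Hence, by Lemma
\ref{lem:4.2} again,
\begin{equation}
\Vert Z_n\Vert^2=(Z_{2n-1},Z)\to(P_JZ,Z)=\Vert P_JZ\Vert^2,\qquad n\to\infty.
\label{eq:4.10}
\end{equation}
On the other hand, Pythagoras' theorem and (\ref{eq:4.3}) give
\[
\Vert Z\Vert^2-\Vert Z_n\Vert^2=\sum_{k=0}^{n-1}\Vert Z_k-Z_{k+1}\Vert^2
=\sum_{k=0}^{n-1}\int_0^{\infty}D_k(s,f)^2ds.
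\]
Letting $n\to\infty$ yields (c).
\end{proof}

The main theorem \cite[Theorem 4.12]{IA2} is a special case.

\begin{thm}
\label{thm:4.4}
Formulas $(\ref{eq:1.5})$ and $(\ref{eq:1.6})$ hold under {\rm(A1)} and
{\rm(A2)}. In particular, they hold under $(\ref{eq:1.2})$ and
$(\ref{eq:1.3})$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:4.3} to $f=1_{(t_1,T]}$. In this case
$X(T)=X(t_1)+X[f]$ with $X(t_1)\in M_J$, while $D_0(s,f)=g(t_3-s)$ and
$D_n(s,f)=D_n(s)$ for $n\ge1$. The last assertion follows from Proposition
\ref{prop:2.1}.
\end{proof}

In \cite{IA2}, the formulas are deduced from the strong convergence of the
alternating projections to $P_J$ (Theorem 4.10 there). In our approach this
convergence is a by-product.

\begin{thm}
\label{thm:4.5}
For every $Y\in M_{\mathbf{R}}$, we have $P_n\cdots P_1Y\to P_JY$ in norm, and
\[
\Vert P_J^{\bot}Y\Vert^2=\Vert(1-P_1)Y\Vert^2
+\sum_{n=1}^{\infty}\Vert(1-P_{n+1})P_n\cdots P_1Y\Vert^2.
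\]
Moreover, $M_{(-\infty,t_1]}\cap M_{[-t_0,\infty)}=M_J$.
\end{thm}

\begin{proof}
The elements $Y$ for which the convergence holds form a closed subspace $N$ of
$M_{\mathbf{R}}$ containing $M_J$. For $Z=X[f]$ with
$f\in\mathcal{H}_{[t_1,\infty)}$, we have $P_JZ_n=P_JZ$. So (\ref{eq:4.10})
gives $\Vert Z_n-P_JZ\Vert^2=\Vert Z_n\Vert^2-\Vert P_JZ\Vert^2\to0$, that is,
$Z\in N$. Since $P_1\theta Z=\theta Z$, we also have
\[
P_{n+1}\cdots P_1\theta Z=\theta Z_n\to\theta P_JZ=P_J\theta Z,
\]
so $\theta Z\in N$. Every $X(t)$ is the sum of an element of $M_J$ and one of
the form $Z$ or $\theta Z$. Hence $N=M_{\mathbf{R}}$. The series follows from
Pythagoras' theorem. Finally, an element of
$M_{(-\infty,t_1]}\cap M_{[-t_0,\infty)}$ is fixed by every $P_n$, and hence
by $P_J$. The reverse inclusion is clear.
\end{proof}

\end{document}
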